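\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\Gnp}{G_{n,p}}
\newcommand{\Gnm}{G_{n,m}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\q}{q^*}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\title{Modularity of Erd\H{o}s-R\'enyi random graphs:\\ the constant to two decimal places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modularity $\q(G)$ measures how well a graph $G$ splits into communities. In 2006 Reichardt and Bornholdt predicted that the random graph $\Gnp$ has modularity about $0.97\sqrt{(1-p)/np}$, attained with five parts. McDiarmid and Skerman proved that the order of magnitude is right. For sparse random graphs of large degree, the best published bounds on the constant are $0.76$ and $2.43$.

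We show that the predicted constant is correct to both decimal places. Whenever $np(1-p)$ exceeds an absolute constant, with high probability $\q(\Gnp)$ lies between $0.965$ and $0.975$ times $\sqrt{(1-p)/np}$. Moreover, a partition into five equal parts achieves more than $99\%$ of the optimum.
\end{abstract}

\section{Introduction}\label{sec.intro}

After fixing notation, we state our results for $\Gnp$ and then for $\Gnm$. The section ends with an account of earlier work and an outline of the proofs.

\subsection{Definitions}

Many clustering algorithms search for a vertex partition with a high modularity score. To interpret the score found, one needs to know how much can be gained from noise alone, that is, in a random graph. For a vertex set $A$, write $e(A)$ for the number of edges inside $A$ and $\vol(A)$ for the sum of the degrees $d_v$ of its vertices.

\begin{defn}[Newman and Girvan~\cite{NG}]
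If $G$ has $m\ge1$ edges, the modularity score of a vertex partition $\cA$ is
\[
q_\cA(G)=\sum_{A\in\cA}\Big(\frac{e(A)}m-\frac{\vol(A)^2}{4m^2}\Big).
\]
The modularity $\q(G)$ is the largest score of any partition, and $q_{\le k}(G)$ is the largest score of a partition with at most $k$ parts.
\end{defn}

Graphs without edges are given modularity $0$. A partition is \emph{balanced} if its part sizes differ by at most~$1$. The random graph $\Gnp$ on $[n]=\{1,\dots,n\}$ contains each edge independently with probability $p$, and $\Gnm$ is a uniformly random graph on $[n]$ with $m$ edges. We write \emph{whp} for `with probability tending to $1$ as $n\to\infty$'. The standard normal density and distribution function are $\varphi$ and $\Phi$.

\subsection{Results on the modularity of the random graph $\Gnp$}

McDiarmid and Skerman~\cite[Theorem 1.3]{MS} proved that $\q(\Gnp)=\Theta((np)^{-1/2})$ whp, provided $np\ge1$ and $p$ is bounded away from $1$. Our main theorem supplies the constant, and the dependence on $1-p$.

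\begin{thm}\label{thm.main}
There is a constant $c_0$ such that, if $p=p(n)$ satisfies $np(1-p)\ge c_0$ for all large $n$, then
\[
0.965\,\sqrt{\frac{1-p}{np}}\;<\;\q(\Gnp)\;<\;0.975\,\sqrt{\frac{1-p}{np}}\qquad\mbox{whp}.
\]
\end{thm}

Thus the formula $0.97\sqrt{(1-p)/np}$ of Reichardt and Bornholdt~\cite{RB} holds to the precision with which it was stated. The range runs from large constant average degree up to large constant average degree in the complement. Some restriction is needed at each end: whp the modularity is $1-o(1)$ when $p=1/n$~\cite{MS}, and is $0$ when $p=1-1/(2n)$~\cite{MSdense}.

The upper bound covers partitions with any number of parts, of any sizes. For the lower bound, five equal parts are enough.

\begin{thm}\label{thm.five}
The constant $c_0$ may be chosen so that, under the same hypothesis, whp $\Gnp$ has a balanced five-part partition $\cA$ with
\[
q_\cA(\Gnp)>0.965\,\sqrt{\frac{1-p}{np}}\qquad\mbox{and}\qquad q_\cA(\Gnp)>0.99\,\q(\Gnp).
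\]
\end{thm}

For comparison, Dinh and Thai~\cite[Lemma 1]{DT} showed that every graph $G$ satisfies
\begin{equation}\label{eq.DT}
q_{\le k}(G)\ge(1-1/k)\,\q(G),
\end{equation}
which for five parts guarantees $80\%$ of the optimum.

The proofs end with the numerical evaluation of some explicit one-dimensional integrals. All the values used are printed below, and Remark~\ref{rem.num} describes their computation.

\subsection{Results on the modularity of the random graph $\Gnm$}

The same bounds hold when the number of edges is prescribed.

\begin{prop}\label{prop.Gnm}
Let $m=m(n)$ and $p=m/\binom n2$. If $np(1-p)\ge c_0$ for all large $n$, then the conclusion of Theorem~\ref{thm.main} holds for $\q(\Gnm)$.
\end{prop}

\subsection{Previous work on modularity and spin glasses}

\emph{Bounds on modularity}

Besides the order of magnitude, \cite{MS} gives the whp lower bounds $\frac15\sqrt{(1-p)/np}$ when $np(1-p)$ is large, and $0.668/\sqrt{np}$ when $np>1$ is constant. Rybarczyk and Sulkowska~\cite{RS} raised the latter constant to $0.763$ for large constant $np$, using the bisection theorem of Dembo, Montanari and Sen~\cite{DMS}. For $p=o(1)$ they also proved an upper bound with constant about $2.91$ when $np\ge16.17$, and $2.43$ when $np\to\infty$. See~\cite{MSsurvey} for a survey.

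\medskip
\emph{Statistical physics predictions}

The value $0.97$ in~\cite{RB} comes from an approximate calculation for the Potts spin glass by Kanter and Sompolinsky~\cite{KS}, together with the assumption that the parts have equal sizes. Panchenko~\cite{Pan} proved a Parisi formula for this spin glass, and Bates and Sohn~\cite{BS} simplified it in the balanced case. Two difficulties remain in extracting a number. A lower bound must hold for all the trial functions in the Parisi formula, and an upper bound must hold for all sequences of part sizes.

\medskip
\emph{Methods that we borrow}

The passage from cuts in random graphs to Gaussian models follows~\cite{DMS} and Sen~\cite{Sen}, and we carry it out by Lindeberg's method, as in Chatterjee~\cite{Cha}. Bounding a Parisi functional from below by a martingale rests on the control representation of Auffinger and Chen~\cite{AC}; see El Alaoui, Montanari and Sellke~\cite{AMS} and Mourrat~\cite{Mou}. The function $K$ of Section~\ref{sec.lower} and its Hermite expansion were used by Frieze and Jerrum~\cite{FJ}. Lemma~\ref{lem.slepian} is a one-step bound of Guerra's type~\cite{Gue}, proved by applying Slepian's inequality to an exponential moment, as in Stojnic~\cite{Sto}.

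\subsection{Plan of the paper}

Section~\ref{sec.gauss} reduces the results above to two estimates for a Gaussian process. In Section~\ref{sec.lower} we prove the lower estimate. We choose an explicit martingale, and show that its value is controlled by seven numbers with closed forms. In Section~\ref{sec.upper} we prove the upper estimate, by turning the optimisation over all part sizes into an inequality in one variable. Section~\ref{sec.concl} records what is left open.

\section{A Gaussian problem: proofs of Theorems~\ref{thm.main} and~\ref{thm.five}}\label{sec.gauss}

We describe a partition with at most $k$ parts by a colouring $\sigma\in[k]^n$, and write $q_\sigma$ for its score. The \emph{profile} $\rho\in\R^k$ of $\sigma$ lists the proportions of vertices of each colour. With $e_1,\dots,e_k$ the standard basis, let
\[
c_{ij}(\sigma)=\ip{e_{\sigma_i}-\rho}{e_{\sigma_j}-\rho}\in[-2,2],
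\qquad
H(\sigma)=\frac1{\sqrt{2n}}\sum_{i,j=1}^n g_{ij}\,c_{ij}(\sigma),
\]
where the $g_{ij}$ are independent standard normals. For non-empty $\cF\subseteq[k]^n$ put
\[
P_n(\cF)=\frac2n\,\E\max_{\sigma\in\cF}H(\sigma).
\]
Since $H(\sigma)$ has variance at most $2n$, we have $0\le P_n(\cF)\le4\sqrt{\ln k}$. The first lemma is deterministic.

\begin{lemma}\label{lem.det}
Let $G$ be a graph on $[n]$ with $m\ge1$ edges, and let $0\le p\le1$. Put $Y_{ij}=\one_{ij\in E(G)}-p$ for $i\ne j$, and $D=\sum_v(d_v-(n-1)p)^2$. Then every colouring $\sigma$ satisfies
\[
\Big|\,2m\,q_\sigma(G)-2\sum_{i<j}Y_{ij}c_{ij}(\sigma)\Big|\le n+\frac{nD}{2m}.
\]
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix, let $\one_a$ be the indicator vector of colour $a$, and let $x_a=\one_a-\rho_a\one$. The matrix $B=A-A\one\one^TA/2m$ satisfies $B\one=0$, so
\[
2m\,q_\sigma(G)=\sum_a\one_a^TB\one_a=\sum_ax_a^TAx_a-\frac1{2m}\sum_a(x_a^TA\one)^2.
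\]
As $x_a\perp\one$, the first sum on the right equals $2\sum_{i<j}Y_{ij}c_{ij}(\sigma)-p\sum_a|x_a|^2$, and $\sum_a|x_a|^2\le n$. Also $x_a^TA\one$ is the sum of $d_v-2m/n$ over the vertices of colour $a$. By Cauchy--Schwarz, the second sum is therefore at most $n\sum_v(d_v-2m/n)^2\le nD$.
\end{proof}

\begin{lemma}\label{lem.gauss}
For each $k$ and $\varepsilon>0$ there is a $d_0$ with the following property. If $np(1-p)\ge d_0$ for all large $n$, and $\cF_n\subseteq[k]^n$ is non-empty, then
\[
\Big|\sqrt{\tfrac{np}{1-p}}\;\max_{\sigma\in\cF_n}q_\sigma(\Gnp)-P_n(\cF_n)\Big|<\varepsilon\qquad\mbox{whp}.
\]
\end{lemma}

\begin{proof}
Let $d=np(1-p)\ge1$ and $U=\max_{\sigma\in\cF_n}\sum_{i<j}Y_{ij}c_{ij}(\sigma)$. We have $D=2\sum_eY_e^2+2\sum Y_eY_f$, the last sum being over unordered pairs of adjacent edges of $K_n$. The terms are uncorrelated, so $D$ has mean at most $nd$ and variance $O(nd^2)$. Hence whp $D\le2nd$. Also whp $2m=(1+o(1))n^2p$, and so Lemma~\ref{lem.det} gives
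\begin{equation}\label{eq.U}
\big|\,2m\max_{\sigma\in\cF_n}q_\sigma(\Gnp)-2U\big|\le4n\qquad\mbox{whp}.
\end{equation}
Changing one edge changes $U$ by at most $2$, so $U$ has variance at most $2nd$ by the Efron--Stein inequality. Thus whp $U=\E U+o(n\sqrt d)$.

To estimate $\E U$, let $b=d^{-1/3}$ and
\[
f(y)=\frac1b\ln\sum_{\sigma\in\cF_n}\exp\Big(b\sum_{i<j}y_{ij}c_{ij}(\sigma)\Big).
\]
This is within $n(\ln k)/b$ of the corresponding maximum. The derivative $\partial^3f/\partial y_{ij}^3$ is $b^2$ times a third central moment of $c_{ij}$, so it is $O(b^2)$. Replace the $Y_{ij}$, one at a time, by centred normals of variance $d/n$. Both kinds of variable have third absolute moment at most $d/n$, so by Taylor's theorem $\E f$ changes by $O(b^2nd)$ in total.

After the replacement, $\sum_{i<j}y_{ij}c_{ij}$ is distributed as $\sqrt d\,H$ without its diagonal terms. Those terms affect $\E\max H$ by $O(\sqrt n)$. Therefore
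\[
\frac{2\,\E U}{n\sqrt d}=P_n(\cF_n)+O_k(d^{-1/6})+o(1).
\]
Now divide \eqref{eq.U} by $n\sqrt d$, noting that $n^2p/(n\sqrt d)=\sqrt{np/(1-p)}$.
\end{proof}

For each $n$ fix a balanced profile with five colours, and let $\cB_n\subseteq[5]^n$ consist of the colourings with that profile. The next two propositions are proved in Sections~\ref{sec.lower} and~\ref{sec.upper}.

\begin{prop}\label{prop.lower}
$\liminf_{n\to\infty}P_n(\cB_n)\ge0.96535$.
\end{prop}

\begin{prop}\label{prop.upper}
For every $k$, $\ \limsup_{n\to\infty}P_n([k]^n)\le0.974972$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm.main} and~\ref{thm.five} and Proposition~\ref{prop.Gnm}]
Write $\delta=\sqrt{(1-p)/np}$, and take $c_0$ large. By Lemma~\ref{lem.gauss} and Proposition~\ref{prop.lower}, whp some balanced five-part partition has score above $0.9653\,\delta$. By Lemma~\ref{lem.gauss}, Proposition~\ref{prop.upper} and \eqref{eq.DT} with $k=10^5$, whp $\q(\Gnp)<0.97499\,\delta$. Since $0.9653/0.97499>0.99$, both theorems follow.

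For the proposition, couple $\Gnm$ and $\Gnp$ so that one contains the other. By Chebyshev's inequality, whp they differ in at most $n^{5/4}\sqrt{p(1-p)}$ edges. Deleting a proportion $x$ of the edges of a graph changes its modularity by at most $2x$~\cite[Lemma 5.1]{MS}. So whp the two modularities differ by $O(n^{-1/4}\delta)$, which the margins above absorb.
\end{proof}

\section{The lower bound: proof of Proposition~\ref{prop.lower}}\label{sec.lower}

Let $X$ and $X'$ be jointly Gaussian standard vectors in $\R^5$ with $\E X_aX'_b=u\one_{a=b}$. Define
\[
K(u)=\mathbb P\big(\arg\max X=\arg\max X'\big),\qquad \alpha=\E\max_aX_a.
\]
Then $K(0)=\frac15$ and $K(1)=1$. By Mehler's formula, $K$ is a power series with non-negative coefficients. Hence it is convex on $[0,1]$, and we shall see in Lemma~\ref{lem.hermite} that $K'(0)>0$.

\subsection{A martingale bound}

\begin{lemma}\label{lem.mart}
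$\displaystyle\liminf_{n\to\infty}P_n(\cB_n)\ge\alpha\int_0^1\sqrt{K'(u)}\,du$.
\end{lemma}

We need the Parisi formula for the balanced Potts model. Let $V=\one^\perp\subseteq\R^5$ and $\beta>0$. For a non-decreasing step function $\zeta:[0,1)\to[0,1]$, let $\Psi=\Psi_\zeta$ be the Cole--Hopf solution on $[0,1]\times V$ of
\[
\partial_t\Psi+\frac{\beta^2}{10}\big(\Delta\Psi+\zeta(t)|\nabla\Psi|^2\big)=0,
\qquad \Psi(1,x)=\ln\sum_ae^{x_a}.
\]
It is smooth between the jumps of $\zeta$, with bounded gradient.

\begin{lemma}[Theorem 1.3 of Bates and Sohn~\cite{BS}]\label{lem.BS}
\[
\lim_{n\to\infty}\frac1n\,\E\ln\sum_{\sigma\in\cB_n}e^{\beta H(\sigma)}
=\inf_\zeta\Big\{\Psi_\zeta(0,0)-\frac{2\beta^2}{25}\int_0^1t\,\zeta(t)\,dt\Big\}.
\]
\end{lemma}

Here is the translation from~\cite{BS}. On $\cB_n$ we have $c_{ij}=\one_{\sigma_i=\sigma_j}-\frac15+O(1/n)$. So $\beta H$ is their Hamiltonian at inverse temperature $\beta/\sqrt2$, up to a centred term independent of $\sigma$ and a uniform error of expected size $O(\sqrt n)$. Their paths take the values $\frac1{25}\one\one^T+\frac t5\Pi$, where $\Pi$ is the projection onto $V$, and this matrix has squared norm $(1+4t^2)/25$. For such paths they show that the Lagrange multiplier may be taken to be $0$, and their recursion then computes $\Psi_\zeta(0,0)$.

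\begin{proof}[Proof of Lemma~\ref{lem.mart}]
Let $B$ be a standard Brownian motion in $V$. Put $N_1=e_{\arg\max B_1}-\frac15\one$ and $N_u=\E[N_1\mid B_s,\ s\le u]$. Two independent continuations of $B$ from time $u$ have endpoints with correlation $u$, so $\E|N_u|^2=K(u)-\frac15$.

We change time by $r(u)=(5K(u)-1)/4$, setting
\[
M_{r(u)}=N_u,\qquad W_{r(u)}=\int_0^u\sqrt{r'(s)}\,dB_s .
\]
Then $W$ is a standard Brownian motion in $V$ on $[0,1]$, and $M$ is a bounded martingale in the same filtration with $\E|M_t|^2=4t/5$. Since $\E[W_1\mid B_1]=B_1\int_0^1\sqrt{r'}$ and $\E\ip{N_1}{B_1}=\alpha$,
\begin{equation}\label{eq.MW}
\E\ip{M_1}{W_1}=\frac{\sqrt5}2\,\alpha\int_0^1\sqrt{K'(u)}\,du.
\end{equation}

Fix $\zeta$, and let $\xi_t=\frac\beta{\sqrt5}W_t+\frac{\beta^2}5\int_0^t\zeta(s)M_s\,ds$. By It\^o's formula, $\Psi(t,\xi_t)$ has drift
\[
\frac{\beta^2}{10}\,\zeta(t)\big(2\ip{M_t}{\nabla\Psi}-|\nabla\Psi|^2\big)\le\frac{\beta^2}{10}\,\zeta(t)|M_t|^2.
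\]
Also $\Psi(1,x)\ge\max_ax_a\ge\ip{M_1}x$ for $x\in V$, and $\E\ip{M_1}{M_t}=4t/5$. Thus
\[
\Psi(0,0)\ge\E\ip{M_1}{\xi_1}-\frac{\beta^2}{10}\int_0^1\zeta(t)\,\frac{4t}5\,dt
=\frac\beta{\sqrt5}\,\E\ip{M_1}{W_1}+\frac{2\beta^2}{25}\int_0^1t\,\zeta(t)\,dt.
\]
So the limit in Lemma~\ref{lem.BS} is at least $\beta\,\E\ip{M_1}{W_1}/\sqrt5$. It is also at most $\ln5+\frac\beta2\liminf P_n(\cB_n)$. Let $\beta\to\infty$ and use \eqref{eq.MW}.
\end{proof}

\subsection{The function $K$}

Let $\eta=\E(\max_aX_a)^2-1$ and $\gamma=\int\varphi^4\Phi=\frac14(2\pi)^{-3/2}$. The following values are classical~\cite{BG}:
\begin{align*}
\alpha&=\tfrac5{4\sqrt\pi}\big(1+\tfrac6\pi\arcsin\tfrac13\big)=1.16296447\ldots,\\
\eta&=\tfrac{5\sqrt3}{4\pi}\big(1+\tfrac2\pi\arcsin\tfrac14\big)=0.80002043\ldots
\end{align*}
Integration by parts gives
\begin{equation}\label{eq.parts}
\int\varphi^2\Phi^3=\frac\alpha{20},\qquad
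\int\varphi^3\Phi^2=\frac\eta{30},\qquad
\int x^2\varphi^2\Phi^3=\frac\alpha{40}+\gamma.
\end{equation}

\begin{lemma}\label{lem.hermite}
$K'(0)=\frac14\alpha^2$, $\ K''(0)=\frac5{12}\eta^2$ and $K'''(0)=\frac{11}{80}\alpha^2-5\alpha\gamma+500\gamma^2$.
\end{lemma}

\begin{proof}
Given a list $a_1,\dots,a_j$ in which colour $a$ appears $n_a$ times, let $h_{a_1\dots a_j}(x)=\prod_a\mathrm{He}_{n_a}(x_a)$, where $\mathrm{He}_n$ is the monic Hermite polynomial. Put
\[
\tau_{a_0a_1\dots a_j}=\E\big[\one_{\arg\max X=a_0}\,h_{a_1\dots a_j}(X)\big]=\E\big[(\max_aX_a)\,h_{a_0a_1\dots a_j}(X)\big].
\]
Mehler's formula says that $K^{(j)}(0)$ is the sum of $\tau_{a_0\dots a_j}^2$ over all $5^{j+1}$ lists. The array $\tau$ is unchanged by permuting positions or colours, and for $j\ge1$ its sum over $a_0$ vanishes.

For $j=1$ we have $\tau_{11}=\alpha/5$, so $\tau_{12}=-\alpha/20$. These types occur $5$ and $20$ times. For $j=2$ we have $\tau_{111}=\eta/5$, so $\tau_{112}=-\eta/20$ and $\tau_{123}=\eta/30$, occurring $5$, $60$ and $60$ times. For $j=3$, conditioning on $X_1$ gives $\tau_{1234}=-\gamma$ and $\tau_{1122}=-\int x^2\varphi^2\Phi^3=-\alpha/40-\gamma$. The vanishing sums then give
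\[
\tau_{1123}=\tfrac23\gamma,\qquad\tau_{1112}=\tfrac\alpha{40}-\gamma,\qquad\tau_{1111}=-4\tau_{1112}.
\]
In this order, the five types occur $120$, $60$, $360$, $80$ and $5$ times. Adding the squares proves the lemma.
\end{proof}

To control $K$ away from $0$ we use an angle as the variable. Let $\kappa(v)=K(-\cos\pi v)$ for $0<v\le1$, and write $z=\frac43(1-v^2)$.

\begin{lemma}\label{lem.wedge}
We have $\kappa''(v)=v^2\sum_{j\ge0}b_jz^j$ for $0<v\le1$, where every $b_j$ is positive. Further, $\kappa'(1)=\sqrt\pi\,\alpha$ and $\kappa''(1)=(\sqrt3\,\pi-\pi^2/3)\,\eta$.
\end{lemma}

\begin{proof}
Let $Z_0,\dots,Z_4$ be independent standard Gaussian points in the plane. Their projections onto two directions at angle $\pi-\pi v$ give the pair $X,X'$ with $u=-\cos\pi v$. The point $Z_0$ is highest in both projections exactly when all four differences $Z_i-Z_0$ lie in a certain wedge of angle $\pi v$. The arguments of these differences have joint density
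\[
f(\theta)=\frac1{5(2\pi)^4}\int_{(0,\infty)^4}t_1t_2t_3t_4\,
\exp\Big(-\frac25\sum_it_i^2+\frac15\sum_{i<j}t_it_j\cos(\theta_i-\theta_j)\Big)\,dt .
\]
This is bounded, symmetric, and invariant under a common rotation. From $\kappa(v)=5\int_{[0,\pi v]^4}f$ we therefore obtain
\begin{align}
\kappa'(v)&=20\pi\int_{[0,\pi v]^3}f(0,\theta_2,\theta_3,\theta_4)\,d\theta,\label{eq.k1}\\
\kappa''(v)&=60\pi^2\int_{[0,\pi v]^2}f(0,\pi v,\theta_3,\theta_4)\,d\theta
=60\pi^4v^2\int_{[0,1]^2}f(0,\pi v,a\pi v,b\pi v)\,da\,db.\label{eq.k2}
\end{align}
In the last integral each cosine has the form $\cos xv$ with $0\le x\le\pi$. The generating function for the spherical Bessel functions $\mathsf j_n$~\cite[(10.56.1)]{DLMF} gives
\[
\cos xv=\cos x+\sum_{n\ge1}\frac{x\,\mathsf j_{n-1}(x)}{n!}\Big(\frac{3xz}8\Big)^n,
\]
and $\mathsf j_n>0$ on $(0,\pi)$ for all $n\ge0$. Exponentiating and integrating preserve positivity of the coefficients, so the first claim follows by Tonelli's theorem.

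Now take $v=1$, and let $g_0,g_1,g_2$ be independent standard normals. Given $Z_0=(x,y)$, the four arguments are independent. Each lies in $[0,\pi]$ with probability $\Phi(-y)$, and has density $\varphi(y)\E(g_1-x)_+$ at $0$ and $\varphi(y)\E(x-g_2)_+$ at $\pi$. So \eqref{eq.k1} and \eqref{eq.k2} become
\[
\kappa'(1)=20\pi\,\E(g_1-g_0)_+\int\varphi^2\Phi^3,\qquad
\kappa''(1)=60\pi^2\,\E\big[(g_1-g_0)_+(g_0-g_2)_+\big]\int\varphi^3\Phi^2 .
\]
The two expectations are $1/\sqrt\pi$ and $\frac{\sqrt3}{2\pi}-\frac16$, and \eqref{eq.parts} completes the proof.
\end{proof}

\subsection{Completing the proof of Proposition~\ref{prop.lower}}

The last two lemmas give seven exact values: $\kappa(\frac12)=\frac15$, $\kappa(1)=1$, and
\begin{gather*}
\kappa'(\tfrac12)=\pi K'(0)\approx1.062240,\qquad
\kappa''(\tfrac12)=\pi^2K''(0)\approx2.632029,\\
\kappa'''(\tfrac12)=\pi^3\big(K'''(0)-K'(0)\big)\approx-3.673413,\qquad
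\kappa'(1)\approx2.061301,\qquad\kappa''(1)\approx1.721268.
\end{gather*}
Let $\tilde\kappa$ be the polynomial which shares these seven values and satisfies
\[
\tilde\kappa''(v)=v^2\big(\tilde b_0+\tilde b_1z+\tilde b_2z^2+\tilde b_7z^7+\tilde b_8z^8\big).
\]
Its coefficients solve the non-singular linear system
\begin{gather*}
\tilde b_0=\kappa''(1),\qquad\sum_j\tilde b_j=4\kappa''(\tfrac12),\qquad
\sum_jj\,\tilde b_j=12\kappa''(\tfrac12)-3\kappa'''(\tfrac12),\\
\int_{1/2}^1\tilde\kappa''\,dv=\kappa'(1)-\kappa'(\tfrac12),\qquad
\int_{1/2}^1(1-v)\,\tilde\kappa''\,dv=\tfrac45-\tfrac12\kappa'(\tfrac12),
\end{gather*}
which gives
\[
(\tilde b_0,\tilde b_1,\tilde b_2,\tilde b_7,\tilde b_8)\approx(1.7213,\ 0.6164,\ 3.8061,\ 0.6992,\ 3.6852).
\]
In particular $\tilde\kappa'>0$ on $[\frac12,1]$.

\begin{lemma}\label{lem.descartes}
$\kappa\ge\tilde\kappa$ on $[\frac12,1]$.
\end{lemma}

\begin{proof}
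Let $R=\kappa-\tilde\kappa$, and write $R''(v)=v^2\sum_jr_jz^j$. Then $r_0=0$, and $r_j>0$ for $j\notin\{0,1,2,7,8\}$ by Lemma~\ref{lem.wedge}. So the sequence $(r_j)$ has at most four sign changes, and has four only if $r_1>0$. By Descartes' rule of signs for power series~\cite[Part V, Chapter 1]{PS}, the number of zeros of the series in $(0,\frac43)$, counted with multiplicity, is at most the number of sign changes.

There is a double zero at $z=1$, because $R''(\frac12)=R'''(\frac12)=0$. Also $R$ and $R'$ vanish at both ends of $[\frac12,1]$. Hence $R''$ is orthogonal to all linear functions on this interval, and so changes sign at least twice inside it.

This accounts for four zeros. It follows that $r_1>0$, and that the signs of $R''$ on $(\frac12,1)$ are exactly $+,-,+$. On each outer interval $R$ is convex, with value and slope $0$ at the outer end, so $R\ge0$ there. On the middle interval $R$ is concave with non-negative end values, so again $R\ge0$.
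\end{proof}

Define $\tilde K$ on $[0,1]$ by $\tilde K(-\cos\pi v)=\tilde\kappa(v)$. Then $\tilde K\le K$, with equality at $0$ and $1$. The function $\omega=1/(2\sqrt{K'})$ is bounded and non-increasing. Concavity of the square root and integration by parts give
\[
\int_0^1\sqrt{\tilde K'}-\int_0^1\sqrt{K'}\le\int_0^1(\tilde K-K)'\,\omega=\int_0^1(K-\tilde K)\,\omega'\le0.
\]
Substituting $v=1-y^2/2$, we conclude that
\begin{equation}\label{eq.Lambda}
\int_0^1\sqrt{K'(u)}\,du\;\ge\;\int_0^1y\sqrt{\pi\sin(\pi y^2/2)\,\tilde\kappa'(1-y^2/2)}\;dy\;>\;0.8301.
\end{equation}
The last inequality is numerical. The integrand is even and analytic on $[-1,1]$. Its values at $y=\frac18,\frac28,\dots,1$ are, to five places,
\[
0.04967,\ \ 0.19659,\ \ 0.43360,\ \ 0.74535,\ \ 1.10299,\ \ 1.45830,\ \ 1.73733,\ \ 1.82678,
\]
and its first and third derivatives at $1$ are about $-0.4364$ and $-74$. The Euler--Maclaurin formula gives the value $0.83019$.

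Since $0.8301\,\alpha>0.96535$, Proposition~\ref{prop.lower} follows from Lemma~\ref{lem.mart} and \eqref{eq.Lambda}.\qed

\section{The upper bound: proof of Proposition~\ref{prop.upper}}\label{sec.upper}

We first bound the maximum of $H$ over the colourings with a given profile. We then split that bound into one term for each part, so that the part sizes can be treated separately.

\subsection{A bound for each profile}

Fix a profile $\rho$, discard the unused colours, and let $\cF_\rho$ be the set of colourings with this profile. Put $s_a=4\sqrt{\rho_a}\in(0,4]$.

\begin{lemma}\label{lem.slepian}
Let $\lambda_a$ be any real numbers, and let $Z=\E\exp\max_a(s_ag_a+\lambda_a)$, where the $g_a$ are independent standard normals. Then
\[
\frac1n\ln\E\exp\Big(4\max_{\sigma\in\cF_\rho}H(\sigma)\Big)\le\ln Z-\sum_a\rho_a\big(\lambda_a+4\rho_a+4\rho_a^2\big).
\]
\end{lemma}

\begin{proof}
Let $S_j=\sum_a\rho_a^j$ and $C=\diag(\rho)-\rho\rho^T$. We use the Frobenius norm. By Cauchy--Schwarz $S_2^2\le S_3$, so
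\begin{equation}\label{eq.C}
\|C\|^2=S_2-2S_3+S_2^2\le S_2-S_3.
\end{equation}
With new independent standard normals $g$ and $g'_{ia}$, define
\[
H_1(\sigma)=H(\sigma)+g\sqrt{n\big(S_2-\tfrac12\|C\|^2\big)},\qquad
H_2(\sigma)=\sum_i\sqrt{\rho_{\sigma_i}}\;g'_{i\sigma_i}.
\]
For $\sigma,\sigma'\in\cF_\rho$, let $N_{ab}$ be the proportion of vertices $i$ with $\sigma_i=a$ and $\sigma'_i=b$, and let $R=N-\rho\rho^T$. Then $\E H(\sigma)H(\sigma')=\frac n2\|R\|^2$, and $R=C$ when $\sigma=\sigma'$. Thus both $H_1$ and $H_2$ have variance $nS_2$. Moreover
\begin{align*}
\frac1{2n}\E\big(H_1(\sigma)-H_1(\sigma')\big)^2
&=\tfrac12\big(\|C\|^2-\|R\|^2\big)\;\le\;\ip C{C-R}\\
&=\sum_a\rho_a(\rho_a-N_{aa})-\tfrac12\sum_{a,b}N_{ab}(\rho_a-\rho_b)^2\\
&\le\sum_a\rho_a(\rho_a-N_{aa})\;=\;\frac1{2n}\E\big(H_2(\sigma)-H_2(\sigma')\big)^2.
\end{align*}
By Slepian's inequality~\cite{Sle}, $\max H_1$ is stochastically dominated by $\max H_2$. Also, for $\sigma\in\cF_\rho$,
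\[
4H_2(\sigma)\le\sum_i\max_a(s_ag'_{ia}+\lambda_a)-n\sum_a\rho_a\lambda_a.
\]
Taking exponential moments,
\[
e^{n(8S_2-4\|C\|^2)}\;\E e^{4\max H}=\E e^{4\max H_1}\le Z^ne^{-n\sum_a\rho_a\lambda_a}.
\]
Finally $8S_2-4\|C\|^2\ge4S_2+4S_3$ by \eqref{eq.C}.
\end{proof}

\subsection{Separating the parts}

Let $F(t)=1-e^{-0.3t-0.12t^2}$ for $t\ge0$, and $F(t)=0$ for $t<0$. This function is chosen to resemble the distribution function of $\max_a(s_ag_a+\lambda_a)$ for the worst profiles. Put $w(t)=e^tF(t)$ and $\ell(x)=-\ln\Phi(x)$, and define
\[
c=\int_{-\infty}^\infty e^t\big(1-F(t)+F(t)\ln F(t)\big)\,dt,\qquad
T(\lambda,s)=\int_0^\infty w(t)\,\ell\Big(\frac{t-\lambda}s\Big)\,dt,
\]
with $0\ln0=0$. Numerically $c\approx3.00855$, and we shall use
\begin{equation}\label{eq.c}
c<3.009.
\end{equation}

\begin{lemma}\label{lem.sep}
In Lemma~\ref{lem.slepian} we have $Z\le c+\sum_aT(\lambda_a,s_a)$. Further, $T(\lambda,s)$ is jointly convex in $(\lambda,s)$, and $T(0,s)/s^2$ is convex in $s$, for $s>0$.
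\end{lemma}

\begin{proof}
By independence, $Z=\int e^t(1-e^{-L(t)})\,dt$, where $L(t)=\sum_a\ell((t-\lambda_a)/s_a)$. The concave function $1-e^{-L}$ lies below its tangent at $L=-\ln F$, that is,
\[
1-e^{-L}\le1-F+F\ln F+FL.
\]
This holds also when $F=0$. Integrating against $e^t$ proves the first claim.

For $t>0$ put $y=0.7-0.24t$. Then
\[
e^{-t}w'(t)=1-y\,(1-F(t)),\qquad e^{-t}w'''(t)=1-(y^3-0.72y)(1-F(t)).
\]
Both are positive, since $y\le0.7$ implies $y^3-0.72y<1$. Thus $w$ is non-decreasing on $\R$, and $W(t)=\int_{-\infty}^tw$ is convex. Integration by parts gives $T(\lambda,s)=\int W(\lambda+sx)\,|\ell'(x)|\,dx$, which is jointly convex. Also $w(t)/t=\int_0^1w'(ut)\,du$ is convex for $t>0$, and hence so is
\[
\frac{T(0,s)}{s^2}=\int_0^\infty\frac{w(sx)}{sx}\,x\,\ell(x)\,dx.\qedhere
\]
\end{proof}

\subsection{An inequality in one variable}

\begin{lemma}\label{lem.one}
For each $0<s\le4$ there is a real number $\lambda$ such that
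\[
1.2\,T(\lambda,s)\le s^2\Big(\lambda+0.134+\frac{s^2}4+\frac{s^4}{64}\Big).
\]
\end{lemma}

\begin{proof}
Convexity reduces this to finitely many values of $s$. Suppose that on an interval $[s_-,s_+]$ the function $A$ is convex, and $B''\le B''(s_+)$ with $B''(s_+)\ge0$. Suppose also that there are $a_-,a_+,b\ge0$ with
\begin{equation}\label{eq.test}
B(s_\pm)-A(s_\pm)\ge a_\pm^2,\qquad (s_+-s_-)\sqrt{B''(s_+)/2}\;\le\; b\;\le\; a_-+a_+.
\end{equation}
Then at the point $(1-x)s_-+xs_+$, where $0\le x\le1$,
\[
B-A\ge(1-x)a_-^2+xa_+^2-x(1-x)(a_-+a_+)^2=\big((1-x)a_--xa_+\big)^2\ge0.
\]

\emph{Range 1: $0<s\le1.45$.}
Take $\lambda=0$, and let
\[
A(s)=1.2\,T(0,s)/s^2,\qquad B(s)=0.134+s^2/4+s^4/64.
\]
By Lemma~\ref{lem.sep}, $A$ is convex. It extends continuously to $s=0$, where $T(0,s)/s^2$ has limit $0.3\int_0^\infty x\,\ell(x)\,dx$. Also $B''=\frac12+\frac3{16}s^2$ is increasing. The left part of Table~\ref{tab} verifies \eqref{eq.test} on each interval between consecutive rows.

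\smallskip
\emph{Range 2: $1.45\le s\le4$.}
Let $\lambda(s)$ interpolate linearly between the values in the right part of Table~\ref{tab}, and let
\[
A(s)=1.2\,T(\lambda(s),s),\qquad B(s)=s^2(\lambda(s)+0.134)+s^4/4+s^6/64.
\]
On each interval $A$ is convex by Lemma~\ref{lem.sep}, and
\[
B''(s)=2(\lambda(s)+0.134)+4s\lambda'+3s^2+\tfrac{15}{32}s^4.
\]
This is increasing on the interval, because $B'''=6(\lambda'+s)+\frac{15}8s^3$ and $\lambda'\ge-s$ throughout. Again the table verifies \eqref{eq.test}.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}[t]{c|c|c|c}
$s$ & $T(0,s)/s^2\le$ & $a$ & $b$\\ \hline
0    & 0.0835 & 0.183 & \\
0.40 & 0.1408 & 0.073 & 0.206\\
0.60 & 0.1840 & 0.072 & 0.107\\
0.90 & 0.2761 & 0.124 & 0.172\\
1.20 & 0.4168 & 0.161 & 0.187\\
1.45 & 0.5924 & 0.133 & 0.168
\end{tabular}
\qquad
\begin{tabular}[t]{c|r|c|c|c}
$s$ & $\lambda$ & $T(\lambda,s)\le$ & $a$ & $b$\\ \hline
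1.45 & $0$     & 1.2454 & 0.193 & \\
1.62 & $-0.19$ & 1.5258 & 0.162 & 0.233\\
1.75 & $-0.30$ & 1.8930 & 0.116 & 0.249\\
1.84 & $-0.39$ & 2.1660 & 0.077 & 0.177\\
1.90 & $-0.46$ & 2.3443 & 0.055 & 0.116\\
1.95 & $-0.52$ & 2.5028 & 0.051 & 0.101\\
2.00 & $-0.58$ & 2.6760 & 0.069 & 0.107\\
2.07 & $-0.67$ & 2.9243 & 0.116 & 0.155\\
2.20 & $-0.86$ & 3.3828 & 0.233 & 0.308\\
2.45 & $-1.27$ & 4.397  & 0.539 & 0.720\\
2.80 & $-2.00$ & 5.785  & 1.15  & 1.25\\
3.30 & $-3.20$ & 8.68   & 2.45  & 2.52\\
4.00 & $-5.40$ & 13.04  & 5.29  & 5.13
\end{tabular}
\caption{Data for Lemma~\ref{lem.one}. Column $a$ is a lower bound for $\sqrt{B-A}$. Column $b$ is an upper bound for $(s_+-s_-)\sqrt{B''(s_+)/2}$ on the interval ending at that row. Each $b$ is less than the sum of the entries $a$ in its own row and the row above.}
\label{tab}
\end{table}

\begin{proof}[Proof of Proposition~\ref{prop.upper}]
Given a profile $\rho$, choose $\lambda_a$ by applying Lemma~\ref{lem.one} to $s_a$. Since $s_a^2=16\rho_a$, that lemma reads
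\[
\tfrac3{40}\,T(\lambda_a,s_a)\le\rho_a\big(\lambda_a+0.134+4\rho_a+4\rho_a^2\big).
\]
Now $\ln Z\le\ln\frac{40}3-1+\frac3{40}Z$. By Lemma~\ref{lem.sep} and \eqref{eq.c}, the bound in Lemma~\ref{lem.slepian} is therefore at most
\[
\ln\tfrac{40}3-1+\tfrac3{40}\cdot3.009+0.134<1.949944.
\]
There are at most $(n+1)^k$ profiles. Summing over them and using Jensen's inequality,
\[
P_n([k]^n)\le\frac1{2n}\ln\E e^{4\max_\sigma H(\sigma)}\le0.974972+\frac{k\ln(n+1)}{2n}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem.num}\normalfont
Numerical integration is used only in \eqref{eq.Lambda}, in \eqref{eq.c}, and in the two $T$ columns of Table~\ref{tab}. The values come from ordinary quadrature rather than interval arithmetic, and are rounded in the safe direction. The rule used was the trapezoidal rule with Euler--Maclaurin end corrections. The step was $\frac12$ in the variable $(t-\lambda)/s$ for $T$, and $\frac12$ in $t$ for $c$, allowing for the logarithm at $t=0$. The tightest entries are $T(-0.46,1.9)\approx2.34422$ and $T(-0.52,1.95)\approx2.50271$. For these, and for $c$, halving the step changes the value by less than $10^{-5}$. Since $w$ increases and $\ell$ decreases, the entries can also be checked with upper and lower Riemann sums.

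The argument does not amplify numerical errors. Multiplying $c$ and every bound on $T$ by $1+\varepsilon$ multiplies the bound on $Z$ by $1+\varepsilon$, and so adds at most $\varepsilon/2$ to the constant in Proposition~\ref{prop.upper}. Thus an accuracy of half a percent in all the integrals already gives Theorem~\ref{thm.main} with the constants $0.96$ and $0.98$.
\end{rem}

\section{Concluding remarks}\label{sec.concl}

We have located the modularity of $\Gnp$ and $\Gnm$ to within about one percent whenever the graph and its complement both have large average degree. The answer agrees with the prediction in~\cite{RB}. Two questions are not settled by our argument.

\medskip
\emph{The third decimal place}

For five equal parts, the bound in Lemma~\ref{lem.slepian} corresponds to a constant of about $0.971$. The rest of the distance to $0.975$ is the price of treating all profiles at once. To close the gap with the lower bound, one would need further steps of replica symmetry breaking, uniformly in the profile, and presumably a better martingale.

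\medskip
\emph{Do five parts suffice?}

McDiarmid and Skerman~\cite[Conjecture 8.2]{MS} suggest that $k=5$ might satisfy $q_{\le k}(G_{n,c/n})\ge(1-\varepsilon)\,\q(G_{n,c/n})$ whp, for every $\varepsilon>0$ and all $c\ge c_0(\varepsilon)$. Theorem~\ref{thm.five} proves this for $\varepsilon\ge0.01$, but not for every $\varepsilon$. The predicted constants for four and five equal parts differ by only about $0.002$, so deciding the matter seems to require the third decimal place.

\end{document}
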